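\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\contract}{\vec{\alpha}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ROB}{\mathrm{ROB}}
\newcommand{\DET}{\mathrm{DET}}

\title{Exact Pricing and Lossless Robustness Theorems for\\ Randomized Multi-Agent Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
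Algorithmic work on team contracts usually lets the principal post one linear contract. Under this restriction the optimal contract is NP-hard to compute for additive rewards and has no efficient $o(\sqrt n)$-approximation for subadditive rewards. Already for XOS rewards, every contract may have a bad equilibrium. We solve the principal's problem when she may draw the linear contract from a lottery, send each agent a private message, and reveal the shares only after the agents act.

With binary actions all three barriers disappear. For every subadditive reward function $f$ and costs $c_i$, the optimal utility is exactly
\[
\max_{S\subseteq\{i\,:\,f(i)>c_i\}}\ \frac{f(S)}{1+\sum_{i\in S}c_i/(f(i)-c_i)},
\]
and an optimal contract can be computed in polynomial time with value and demand queries. If costs are positive, an arbitrarily small perturbation makes the intended play the only coarse-correlated equilibrium. The formula is therefore also the value of the repeated game against no-regret agents. In the worst case it exceeds the deterministic optimum by a factor of $\Theta(\sqrt n)$.

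These results are part of a theory for \emph{arbitrary} rewards and combinatorial actions. Every action set has a price that does not depend on the team, and the optimal utility is the largest ratio of reward to one plus total price. In non-degenerate instances, the most that can be guaranteed in \emph{every} equilibrium is the same ratio over an explicit family of reachable action sets.
\end{abstract}

\section{Introduction}

A principal who hires a team typically sees what the team produced, but not who did the work. To motivate an agent she must promise him a share of the whole reward, although he affects only a small part of it. The required shares add up quickly, and each depends on who else is working. Choosing them well is a basic problem of algorithmic contract design \citep{BFNW12,DEFK23,DEFK25}; see \citet{DFT24} for a survey.

Much of what is known about this problem is negative, even when each agent only decides whether to work. The optimal contract is NP-hard to compute for additive rewards \citep{DEFK23} and APX-hard for gross substitutes \citep{FSS26}. For subadditive rewards, polynomially many value and demand queries cannot give an $o(\sqrt n)$-approximation \citep{DEFK23}. For XOS rewards, every contract may have an equilibrium that is far from optimal \citep{DEFK25}.

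Randomization is a natural way out. \citet{Lifting} studied it on the agents' side, motivated in part by learning dynamics. They proved that for XOS rewards, coarse-correlated equilibria are worth at most a constant factor more than pure ones. For submodular rewards they gave a contract that is within a constant factor of optimal in all of its coarse-correlated equilibria. Their contract remains deterministic, which leaves the underlying design problem open: \emph{if the principal may use randomization and correlation freely, what is the most she can earn, can she compute it, and can she secure it whichever equilibrium is played?}

\subsection{Model and Research Problem}

We use the model of \citet{DEFK25}. Each of $n$ agents chooses a set $S_i\subseteq A_i$ of hidden actions at cost $c(S_i)$, and the union $S$ yields the reward $f(S)$. A linear contract gives agent $i$ a share $\alpha_i\ge0$ of the reward, with $\sum_i\alpha_i\le1$. Actions are \emph{binary} if every $A_i$ is a singleton.

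In a \emph{randomized contract} the principal commits to a lottery that selects a linear contract and one private message per agent. Each agent knows the lottery and sees only his own message before he acts. This is the class of \citet{CBCN24}, with the added requirement that the principal never pays out more than the reward. For a project that either succeeds or fails, no one-shot mechanism with limited liability on both sides does better (Remark~\ref{rem:general}). The following example shows what such contracts can do.

\begin{example}\label{ex:intro}
There are $100$ agents with binary actions, each of cost $11/101$, and $f(S)=10+|S|$ for $S\neq\emptyset$. No pure equilibrium of a deterministic contract gives the principal more than $11$.

Now let her toss a fair coin. On heads she privately invites everybody to work and keeps the reward. On tails she invites one random agent and gives him the reward. An uninvited agent is never paid, so he does not work. An invited agent is alone with probability $1/101$, in which case working earns him $11$. This just covers his cost. The principal earns $55$.
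\end{example}

We study two quantities. $\OPT$ is the principal's utility in the best correlated equilibrium of the best randomized contract. $\ROB$ is the most that a randomized contract can guarantee in all of its coarse-correlated equilibria (CCE). With binary actions, $\OPT$ is at least the benchmark of \citet{Lifting}, the best CCE of any deterministic contract. Our goal is to determine both quantities exactly.

\subsection{Our Contribution}

Section~\ref{sec:intro-main} presents the main theorems, and Section~\ref{sec:intro-more} covers further algorithms and their limits. Table~\ref{tab:results} compares the two kinds of contracts.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}
\hline
Question & Rewards (oracle) & Deterministic & Randomized\\
\hline\hline
Approximation & Gross substitutes (value) & APX-hard & Exact (Thm.~\ref{thm:demand})\\
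ratio & Submodular (value) & Constant, no PTAS & $e/(e-1)$, tight (Thm.~\ref{thm:value})\\
 & Subadditive (demand) & $\Omega(\sqrt n)$ & Exact (Thm.~\ref{thm:demand})\\
 & Hypergraph (value) & No constant & Exact (Thm.~\ref{thm:hyper})\\
\hline\hline
Best versus worst & Submodular & $O(1)$ & No gap (Thm.~\ref{thm:closed})\\
equilibrium & XOS, subadditive & $\Omega(n)$ (Ex.~\ref{ex:xos}) & No gap (Thm.~\ref{thm:closed})\\
\hline
\end{tabular}
\caption{Binary actions with positive costs. Each kind of contract is measured against its own optimum, and the randomized optimum is the larger one. The deterministic column is from the earlier work cited in the text.}
\label{tab:results}
\end{table}

\subsubsection{Main Results: General and Subadditive Rewards}\label{sec:intro-main}

The contract of Example~\ref{ex:intro} either produces for the principal or secretly \emph{audits} one agent in isolation. We call it a \emph{solo-audit contract}. Such contracts are exactly optimal throughout the complement-free hierarchy.

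\medskip
\noindent\textbf{Solo-Audit Theorem} (Theorems~\ref{thm:closed} and~\ref{thm:demand})\textbf{.}
For binary actions and subadditive rewards,
\begin{equation}\label{eq:closed}
\OPT=\max_{S\subseteq\{i\,:\,f(i)>c_i\}}\ \frac{f(S)}{1+\sum_{i\in S}\frac{c_i}{f(i)-c_i}} .
\end{equation}
A solo-audit contract attains this value and can be found in polynomial time with value and demand queries. If all costs are positive, then $\ROB=\OPT$.
\medskip

For binary actions with positive costs, \citet{Lifting} guarantee a constant fraction of their benchmark in every CCE when rewards are submodular. We guarantee a $1-\varepsilon$ fraction of a larger benchmark, for all subadditive rewards. Moreover, \eqref{eq:closed} is exactly what the principal can earn per round against no-regret agents, even with an adaptive policy (Corollary~\ref{cor:learning}). The formula and the robustness extend to combinatorial actions when each agent's action sets are ordered by quality and agents are substitutes (Definition~\ref{def:ordered}).

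The form of \eqref{eq:closed} does not depend on subadditivity. With a deterministic contract, the cost of motivating an agent depends on the rest of the team. With a randomized contract it never does.

\medskip
\noindent\textbf{Pricing Theorem} (Theorem~\ref{thm:pricing})\textbf{.}
For combinatorial actions and an arbitrary reward function,
\[
\OPT=\max_{S\subseteq A}\ \frac{f(S)}{1+\sum_i\pi_i(S_i)},
\]
where the prices $\pi_i(\cdot)$ are the least solution of the fixed-point equation~\eqref{eq:price}.
\medskip

The worst equilibrium has an exact description too. Call an action set \emph{reachable} if, starting from idleness, it can be made the unique best response to an audit in which the other agents use only sets that were reached earlier.

\medskip
\noindent\textbf{Lossless Robustness Theorem} (Theorem~\ref{thm:robust})\textbf{.}
In every non-degenerate instance with combinatorial actions and an arbitrary reward function, $\ROB$ equals the utility of the best correlated equilibrium, over all randomized contracts, that uses only reachable sets. It is approached by contracts that are dominance solvable and have a unique CCE.
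\medskip

Non-degeneracy holds for generic costs, and with binary actions it just means that costs are positive. One consequence is a black-box extension with no loss and no structural assumption on $f$. Whatever a deterministic contract guarantees in all its \emph{pure} equilibria, a randomized contract guarantees in all its CCEs, up to any $\varepsilon>0$ (Corollary~\ref{cor:extension}).

\subsubsection{Beyond Demand Queries: Gaps, Algorithms and Limits}\label{sec:intro-more}

\paragraph{The Value of Randomization.}
With binary actions and subadditive rewards, $\OPT$ is at most $4(\sqrt n+1)$ times the deterministic optimum. The order $\sqrt n$ is attained by gross substitutes (Proposition~\ref{prop:gap}). So the constant-factor lifting of \citet{Lifting} does not extend to randomized contracts.

\paragraph{Submodular Rewards.}
With value queries alone, the optimal approximation guarantee for binary actions is $1-1/e$ (Theorem~\ref{thm:value}). Some ordering of the actions is needed: with two unordered actions per agent, $\OPT$ is NP-hard to approximate within $n^{1/2-\varepsilon}$ (Proposition~\ref{prop:hard}).

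\paragraph{Supermodular Rewards.}
For rewards that count the edges spanned by the team, deterministic contracts admit no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$ \citep{VDPP24}. The optimal randomized contract can be computed exactly, even for weighted hypergraphs (Theorem~\ref{thm:hyper}).

\paragraph{Scope.}
Our results assume that the principal can commit to the lottery and that agents do not see each other's messages. In a CCE, an agent's deviation may depend on his own message, as when he runs one learning algorithm per message. The two general theorems are characterizations and do not by themselves give efficient algorithms.

\subsection{Challenges and Techniques}

\paragraph{Pricing and the Unfolding Lemma.}
Utilities are linear in the shares, so we may give the entire reward to one random party. Each state then either produces for the principal or audits one agent. The difficulty is circularity: agents who work during someone else's audit must be audited for that work too. We treat this as a Leontief economy whose only scarce input is probability. The price of an action set is the total probability, over all generations of audits, needed to support one unit of it. The Unfolding Lemma (Lemma~\ref{lem:unfold}) builds these generations, and an accounting argument shows that no contract uses less. The conclusion parallels the nonsubstitution theorem of \citet{Samuelson51}.

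\paragraph{Robustness Through Layered Audits.}
Bad equilibria can arise when audits rely on one another in a cycle. We break the cycles by giving each message a height and auditing it only against lower messages. The lowest layers may be very expensive, but their effect on the price vanishes as layers are added. For the converse, we show that every contract has an equilibrium among the reachable sets.

\paragraph{Why Subadditivity Suffices.}
The principal earns nothing during an audit, so she only wants it to be informative. With subadditive rewards an agent's marginal contribution is largest when he is alone. A solo audit also needs no helpers, so the circularity disappears.

\subsection{Further Related Work}

\paragraph{Mediated Contracts.}
Private recommendations in agency problems go back to \citet{Myerson82}. \citet{LM93} use occasional shirking to support incentives in partnerships. The idea of making one agent's pay depend on secret instructions to others is due to \citet{RO10}; see also \citet{Rahman12}. Our audits are an instance of that idea. Those papers ask which outcomes can be approximately enforced, with transfers that may be arbitrarily large. The closest computational work is \citet{CBCN24}. They show that randomized contracts can be unboundedly better than deterministic ones, and they compute near-optimal ones in time polynomial in the number of action profiles, which is exponential in $n$. We cap payments by the reward, characterize the optimum, and give algorithms that are polynomial in $n$.

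\paragraph{Unique Implementation.}
\citet{Winter04} and \citet{HLR21} find the cheapest way to make effort the unique equilibrium when efforts are complements and each agent knows his own bonus. In their models uniqueness carries a premium. \citet{Ma88} removes bad equilibria by collecting reports from the agents, which our contracts do not do. Our layering follows the contagion arguments of \citet{Rubinstein89}, \citet{AM92} and \citet{MOT24}. The closure property in Lemma~\ref{lem:closed} is that of a preparation in the sense of \citet{Voorneveld04}.

\paragraph{Related Studies on Team Contracts.}
\citet{BFN10} first compared mixed and pure equilibria of deterministic contracts. For subadditive rewards, \citet{EFMS26} showed that the gap between coarse-correlated and pure equilibria is $\Theta(\sqrt n)$, matching the lower bound of \citet{Lifting}. \citet{FSS26} approximate the deterministic optimum for submodular rewards within $3.287$ with demand queries and within $6.128$ with value queries. \citet{DLTW26} study the disclosure of an uncertain state to a team.

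\section{Preliminaries}

\paragraph{Multi-Agent Combinatorial Contracts.}
The finite sets $A_1,\dots,A_n$ are disjoint, $A$ is their union, and $A_{-i}=A\setminus A_i$. For a profile $S\subseteq A$ write $S_i=S\cap A_i$ and $S_{-i}=S\setminus A_i$. Action $j$ costs $c_j\ge0$, and $c(X)=\sum_{j\in X}c_j$. With binary actions we identify each agent with his action. The reward function is $f:2^A\to\mathbb{R}_{\ge0}$, and $f(X\mid R)=f(X\cup R)-f(R)$.

A linear contract is a vector $\contract\ge0$ with $\alpha_0:=1-\sum_{i=1}^n\alpha_i\ge0$. Agent $i$ has utility $u_i(S,\contract)=\alpha_if(S)-c(S_i)$, and the principal has utility $\alpha_0f(S)$. A \emph{randomized contract} is a finitely supported distribution over pairs $(\contract,\vec m)$, where $m_i$ is the message to agent $i$. A deterministic contract is a point mass.

\paragraph{Equilibrium Concepts.}
A strategy $s_i$ maps the messages of agent $i$ to subsets of $A_i$. Let the strategy profile $s$ be random and independent of $(\contract,\vec m)$, and put $S_i=s_i(m_i)$. For $T\subseteq A_i$ let $\Delta_i(T)=u_i(S,\contract)-u_i(T\cup S_{-i},\contract)$.

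\begin{definition}[Equilibria]
The distribution of $s$ is a \emph{coarse-correlated equilibrium} (CCE) if $\E[\Delta_i(T)\ind{m_i=m}]\ge0$ for all $i,m,T$. It is a \emph{correlated equilibrium} (CE) if $\E[\Delta_i(T)\ind{m_i=m,\,S_i=X}]\ge0$ for all $i,m,X,T$. A CCE is a \emph{mixed Nash equilibrium} (MNE) if the $s_i$ are independent, and a \emph{pure Nash equilibrium} (PNE) if they are deterministic.
\end{definition}

For deterministic contracts these are the usual notions. An MNE always exists, every MNE is a CE, and every CE is a CCE. With binary actions CE and CCE coincide, because $\Delta_i(T)=0$ when $S_i=T$.

Let $\OPT$ be the supremum of the principal's expected utility over randomized contracts and their CEs. Let $\ROB$ be the supremum over randomized contracts of her utility in the worst CCE. Let $\DET$ be her largest utility in a PNE of a deterministic contract. Then $\ROB\le\OPT$ and $\DET\le\OPT$.

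\begin{remark}\label{rem:general}
Suppose $f(S)$ is the probability of a success worth $1$ and a failure is worth $0$. If payments are non-negative and their total never exceeds the realized reward, then every payment rule is a linear contract. By the revelation principle \citep{Myerson82}, $\OPT$ then bounds the principal's utility in every Bayes--Nash equilibrium of every such mechanism, with any communication before the agents act.
\end{remark}

\paragraph{Audits.}
A \emph{test} for agent $i$ is a non-negative measure $a$ on the \emph{backgrounds} $R\subseteq A_{-i}$ with mass $|a|=\sum_Ra(R)\le1$. One should read $a(R)$ as the probability that the others play $R$ and agent $i$ receives the reward. His utility from $X\subseteq A_i$ is then
\[
U_i(X,a)=\sum_Ra(R)f(X\cup R)-c(X).
\]

\begin{definition}[Audit]
A test $a$ is an \emph{audit} for $X$ if $X$ maximizes $U_i(\cdot,a)$ over all subsets of $A_i$. It is \emph{strict} if $X$ is the only maximizer.
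\end{definition}

A \emph{family} $\C$ consists of collections $\C_i\subseteq2^{A_i}$ with $\emptyset\in\C_i$. We write $S\in\C$ if $S_i\in\C_i$ for all $i$. A test or an equilibrium is \emph{on $\C$} if all backgrounds or profiles in its support are in $\C$.

\paragraph{Classes of Reward Functions.}
Whenever we name one of the following classes, $f$ is also monotone with $f(\emptyset)=0$. It is \emph{subadditive} if $f(S\cup T)\le f(S)+f(T)$, and \emph{XOS} if it is a maximum of non-negative additive functions. It is \emph{submodular} (\emph{supermodular}) if $f(j\mid R)$ is non-increasing (non-decreasing) in $R\not\ni j$. A value query returns $f(S)$. A demand query returns a maximizer of $f(S)-\sum_{j\in S}p_j$ for given $p\ge0$. Gross substitutes are submodular, and their demand queries can be answered with polynomially many value queries. In algorithmic statements all costs and rewards are rational, and running times are polynomial in $|A|$ and their bit length.

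\section{General Rewards}

In this section $f$ is arbitrary. Fix a family $\C$. Given numbers $\pi_i(X)\in[0,\infty]$ for $X\in\C_i$, write $\pi(S)=\sum_i\pi_i(S_i)$. Consider the equation
\begin{equation}\label{eq:price}
\pi_i(X)=\min\Big\{\sum_Ra(R)\big(1+\pi(X\cup R)\big)\ :\ a\text{ is an audit for }X\text{ on }\C\Big\},
\end{equation}
where $0\cdot\infty=0$ and $\min\emptyset=\infty$.

The audits for $X$ on $\C$ form a polytope, so the minimum may be taken over its finitely many vertices. The right-hand side is therefore monotone in $\pi$ and commutes with increasing limits. Let $\pi^0=0$, and let $\pi^{k+1}$ be the right-hand side evaluated at $\pi^k$. Then $\pi^k$ increases to the least solution of \eqref{eq:price}. We denote this solution by $\pi^\C$ and call its entries \emph{prices}. The zero test is an audit for $\emptyset$, so $\pi^\C_i(\emptyset)=0$. Let
\[
V(\C)=\max_{S\in\C}\frac{f(S)}{1+\pi^\C(S)} .
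\]
The maximum is attained by a profile of finite price.

\begin{theorem}[Pricing Theorem]\label{thm:pricing}
The principal's largest utility over all randomized contracts and all their CEs on $\C$ is $V(\C)$, and it is attained in a PNE. In particular, $\OPT=V(\C)$ when $\C$ is the family of all action sets.
\end{theorem}

Section~\ref{sec:unfold} gives the construction used in this section, Section~\ref{sec:pricing-proof} proves the theorem, and Section~\ref{sec:robust} treats the worst equilibrium. We first record two facts about prices.

\begin{observation}\label{obs:price}
Let $\pi=\pi^\C$ and $X\in\C_i$.
\begin{enumerate}
\item[(a)] Suppose $\pi_i(X)<\infty$ and $a$ attains the minimum in \eqref{eq:price}. Then all backgrounds in the support of $a$ have finite price, $|a|<1$, and $\pi_i(X)\ge|a|/(1-|a|)$.
\item[(b)] If $a$ is an audit for $X$ on $\C$ with $|a|<1$, then $\pi_i(X)\le\sum_Ra(R)(1+\pi(R))/(1-|a|)$.
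\end{enumerate}
\end{observation}

\begin{proof}
For (a), the sum in \eqref{eq:price} is finite and at least $|a|(1+\pi_i(X))$. For (b), the bound holds for every $\pi_i^k(X)$ by induction, because $\pi^{k+1}_i(X)\le|a|\pi_i^k(X)+\sum_Ra(R)(1+\pi(R))$.
\end{proof}

\subsection{The Unfolding Lemma}\label{sec:unfold}

The lemma turns a system of audits that refer to one another into a single lottery. We state it for abstract messages, since later several messages will recommend the same action set.

\begin{lemma}[Unfolding Lemma]\label{lem:unfold}
Let the agents have disjoint finite message sets. Suppose each message $\ell$ has a number $\rho(\ell)\in[0,\infty)$ and a non-negative measure $a_\ell$ on message profiles $r$ of the other agents, such that
\begin{equation}\label{eq:super}
\rho(\ell)\ge\sum_ra_\ell(r)\big(1+\rho(\ell)+\rho(r)\big),
\end{equation}
where $\rho$ of a profile is the sum over its messages. Then for every message profile $t$ there is a randomized contract in which the whole reward always goes to one party, and
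\begin{enumerate}
\item[(i)] the principal receives the reward with probability at least $1/(1+\rho(t))$, and only when the messages are $t$;
\item[(ii)] given that agent $i$ sees $\ell$, the probability that he receives the reward and the others see $r$ is $a_\ell(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A state is a pair $(\vec m,w)$, where $w\in\{0,\dots,n\}$ receives the reward and $0$ denotes the principal. For a measure $z$ on states, let $z[\ell]$ be the mass of the states in which $\ell$ is sent. Let $z_0$ be the unit mass on $(t,0)$. Let $z_{k+1}$ vanish on states with $w=0$, and for every message $\ell$ of agent $i$ put
\[
z_{k+1}\big((\ell,r),i\big)=z_k[\ell]\cdot a_\ell(r).
\]
Define $P_k=\sum_{\vec m,w}z_k(\vec m,w)\rho(\vec m)=\sum_\ell z_k[\ell]\rho(\ell)$. Multiplying \eqref{eq:super} by $z_k[\ell]$ and summing over $\ell$ gives $P_k\ge|z_{k+1}|+P_{k+1}$. Hence $z=\sum_kz_k$ has mass at most $1+P_0=1+\rho(t)$. Summing the recursion over $k$ gives $z((\ell,r),i)=z[\ell]\,a_\ell(r)$. So the distribution $z/|z|$ satisfies (i) and (ii).
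\end{proof}

\subsection{Proof of Theorem~\ref{thm:pricing}}\label{sec:pricing-proof}

\begin{proof}
Write $\pi=\pi^\C$. For the upper bound, take a randomized contract and a CE on $\C$. For every $X$ that agent $i$ plays with positive probability, define the test
\[
a_{i,X}(R)=\E\big[\alpha_i\ind{S_{-i}=R}\ \big|\ S_i=X\big].
\]
Summing the CE constraints over the messages of $i$ shows that $a_{i,X}$ is an audit for $X$ on $\C$. Hence $\pi_i^{k+1}(X)\le\E[\alpha_i(1+\pi^k(S))\mid S_i=X]$. Average over $X$ and sum over $i$ to get
\[
\E[\pi^k(S)]\le\E[\pi^{k+1}(S)]\le\E\big[(1-\alpha_0)(1+\pi^k(S))\big].
\]
By induction these expectations are finite. Rearranging the outer inequality gives $\E[\alpha_0(1+\pi^k(S))]\le1$, and so $\E[\alpha_0(1+\pi(S))]\le1$ in the limit. In particular $\alpha_0=0$ almost surely on the event $\pi(S)=\infty$. Outside this event $f(S)\le V(\C)(1+\pi(S))$. Thus $\E[\alpha_0f(S)]\le V(\C)$.

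For the lower bound, let the messages of agent $i$ be the pairs $(i,X)$ with $X\in\C_i$ of finite price. Let $\rho=\pi$, and give each message an audit that attains the minimum in \eqref{eq:price}. By Observation~\ref{obs:price}(a) this audit is a measure on message profiles, and \eqref{eq:super} holds with equality. Apply Lemma~\ref{lem:unfold} to a profile that attains $V(\C)$. By (ii), playing the recommended set is a PNE. By (i), it gives the principal at least $V(\C)$.
\end{proof}

\subsection{Robustness}\label{sec:robust}

An instance is \emph{non-degenerate} if all costs $c_j$ are positive and no agent has two sets $X\ne Y$ with both $c(X)=c(Y)$ and $f(X)=f(Y)$.

\begin{definition}[Reachability]
Start with $\C_i=\{\emptyset\}$ for every $i$. As long as some $X\subseteq A_i$ outside $\C_i$ has a strict audit on $\C$ of mass less than $1$, add $X$ to $\C_i$. The final family $\C^\star$ consists of the \emph{reachable} sets.
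\end{definition}

With binary actions, agent $i$ is added once $f(i\mid R)>c_i$ for some set $R$ of agents added before him.

\begin{theorem}[Lossless Robustness Theorem]\label{thm:robust}
In every non-degenerate instance, $\ROB=V(\C^\star)$. More precisely:
\begin{enumerate}
\item[(a)] Every randomized contract has an MNE in which the principal earns at most $V(\C^\star)$.
\item[(b)] For every $\varepsilon>0$ there is a randomized contract under which iterated elimination of strictly dominated choices leaves one strategy profile. This profile is the only CCE, and the principal earns at least $V(\C^\star)-\varepsilon$ in it.
\end{enumerate}
\end{theorem}

Part (a) rests on the following closure property.

\begin{lemma}\label{lem:closed}
In a non-degenerate instance, every test on $\C^\star$ is an audit for some reachable set.
\end{lemma}

\begin{proof}
The tests for agent $i$ on $\C^\star$ form a full-dimensional simplex. The affine functions $a\mapsto U_i(X,a)$ are pairwise distinct, since any two differ in the constant term or in the coefficient of $a(\emptyset)$. So ties occur only on finitely many hyperplanes. Every test $a$ is therefore a limit of tests on $\C^\star$ that have mass less than $1$ and a unique maximizer. These maximizers are reachable. One of them occurs infinitely often, and by continuity it is a maximizer at $a$.
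\end{proof}

For part (b) we use layered messages, which we call \emph{tickets}. The ticket of height $0$ for agent $i$ recommends $\emptyset$ and carries the zero measure. A ticket $\ell$ of height $h>0$ recommends a set $X_\ell\subseteq A_i$ and carries a finitely supported measure $a_\ell$, of mass less than $1$, on profiles of lower tickets of the other agents. Replacing each of those tickets by the set it recommends turns $a_\ell$ into a test $\bar a_\ell$. We require $\bar a_\ell$ to be a strict audit for $X_\ell$. This also holds at height $0$, because costs are positive.

The price of a ticket is defined recursively by
\[
\rho(\ell)=\frac{\sum_ra_\ell(r)(1+\rho(r))}{1-|a_\ell|},
\]
so \eqref{eq:super} holds with equality. By induction along the construction of $\C^\star$, every $X\in\C_i^\star$ is recommended by some ticket. Let $\sigma_i(X)<\infty$ be the infimum of the prices of those tickets, and let $\sigma(S)=\sum_i\sigma_i(S_i)$.

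\begin{lemma}[Layering Lemma]\label{lem:layer}
$\sigma_i(X)\le\pi_i^{\C^\star}(X)$ for every $X\in\C^\star_i$.
\end{lemma}

\begin{proof}
Write $\pi=\pi^{\C^\star}$. It suffices to consider sets of finite price. Let $X\in\C_i^\star$ be such a set, and let $a$ attain the minimum in \eqref{eq:price}, so that $|a|<1$. Since $X$ is reachable, it also has a strict audit $a'$ on $\C^\star$ with $|a'|<1$. For $\delta\in(0,1)$, the test $(1-\delta)a+\delta a'$ is a strict audit for $X$ of mass less than $1$. Replace every set in its backgrounds by a ticket whose price is within $\delta$ of the infimum. This gives a ticket for $X$. Letting $\delta\to0$ in the formula for its price, we obtain
\begin{equation}\label{eq:sub}
\sigma_i(X)\le\sum_Ra(R)\big(1+\sigma(X\cup R)\big).
\end{equation}

If $\pi_i(X)=0$ then $a=0$, so $X=\emptyset$ and $\sigma_i(X)=0$. Hence there is a least $\lambda\ge1$ such that $\sigma\le\lambda\pi$ on all sets of finite price. Suppose $\lambda>1$. Then $\sigma_i(X)=\lambda\pi_i(X)$ for some set with $0<\pi_i(X)<\infty$, and its minimizing audit has $|a|>0$. The backgrounds of $a$ have finite price, so \eqref{eq:sub} and \eqref{eq:price} give
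\[
\sigma_i(X)\le|a|+\lambda\sum_Ra(R)\,\pi(X\cup R)=|a|+\lambda\big(\pi_i(X)-|a|\big)<\lambda\pi_i(X).
\]
This is a contradiction, so $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
(a) Restrict every agent to reachable sets, and take an MNE of the resulting finite game. Given a message $m$, agent $i$ faces the test $a(R)=\E[\alpha_i\ind{S_{-i}=R}\mid m_i=m]$, which is on $\C^\star$. By Lemma~\ref{lem:closed}, a best reachable set is also best among all sets. So we have an MNE of the unrestricted game. It is a CE on $\C^\star$, and Theorem~\ref{thm:pricing} applies.

(b) Let $S\in\C^\star$ attain $V(\C^\star)$. By Lemma~\ref{lem:layer} there is a profile $t$ of tickets that recommends $S$ and satisfies $f(S)/(1+\rho(t))\ge V(\C^\star)-\varepsilon$. Apply Lemma~\ref{lem:unfold} to $t$ and the finitely many tickets from which $t$ is built. Discard tickets that are never sent.

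Consider agent $i$ holding ticket $\ell$. By (ii), he is paid only in states in which all other agents hold lower tickets. Suppose all lower tickets are obeyed. Then his conditional utility from a set $T$ is $U_i(T,\bar a_\ell)$, whatever is played on the remaining tickets, so $X_\ell$ is strictly dominant. Induction on the height proves dominance solvability.

The same induction applies to a CCE. If lower tickets are obeyed almost surely, then, since $s$ is independent of the state, the constraint for message $\ell$ and deviation $X_\ell$ reads $\E[U_i(s_i(\ell),\bar a_\ell)]\ge U_i(X_\ell,\bar a_\ell)$. This forces $s_i(\ell)=X_\ell$ almost surely. By (i), the principal then earns at least $f(S)/(1+\rho(t))$.
\end{proof}

\begin{corollary}[Black-Box Extension]\label{cor:extension}
In a non-degenerate instance, suppose every PNE of some deterministic contract $\contract$ gives the principal at least $v$. Then $\ROB\ge v$.
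\end{corollary}

\begin{proof}
Consider the profiles in $\C^\star$ in which agents with $\alpha_i=0$ are idle. Among them, let $S$ maximize the potential $f(S)-\sum_{i:\alpha_i>0}c(S_i)/\alpha_i$ \citep{VDPP24,DEFK25}. No agent gains by switching to another reachable set. By Lemma~\ref{lem:closed}, $S$ is a PNE. Hence $v\le\alpha_0f(S)\le V(\C^\star)=\ROB$.
\end{proof}

\section{Subadditive Rewards}

We now solve the principal's problem in closed form. The argument uses only the following property.

\begin{definition}[Ordered Substitutes]\label{def:ordered}
An instance has \emph{ordered substitutes} if for every agent $i$, all $X,Y\subseteq A_i$ with $f(X)\ge f(Y)$, and all $R\subseteq A_{-i}$,
\begin{equation}\label{eq:ordered}
0\le f(X\cup R)-f(Y\cup R)\le f(X)-f(Y).
\end{equation}
\end{definition}

Every binary-action instance with subadditive rewards has this property, since $0\le f(i\mid R)\le f(i)$. Two natural models with combinatorial actions have it too. In both, $q_i:2^{A_i}\to[0,1]$ is arbitrary with $q_i(\emptyset)=0$.
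\begin{itemize}
\item Agent $i$ completes his own task with probability $q_i(S_i)$, independently of the others, and the reward is a subadditive function $g$ of the set $Q$ of completed tasks. The middle term of \eqref{eq:ordered} is $(q_i(X)-q_i(Y))\cdot\E[g(i\mid Q\setminus\{i\})]$, and the expectation lies in $[0,g(i)]$.
\item $f(S)=h(\sum_iq_i(S_i))$ for a concave, strictly increasing function $h$.
\end{itemize}

For $\theta\in[0,1)$, a \emph{solo best response} of agent $i$ is a maximizer of $\theta f(X)-c(X)$ over $X\subseteq A_i$. Let $B_i(\theta)$ be one with the largest reward. If $X$ is any solo best response at $\theta'>\theta$, then adding the two optimality conditions gives
\begin{equation}\label{eq:mono}
f(X)\ge f(B_i(\theta)).
\end{equation}

\begin{theorem}[Solo-Audit Theorem]\label{thm:closed}
Under ordered substitutes,
\begin{equation}\label{eq:solo}
\OPT=\max_{\vec\theta\in[0,1)^n}\ \frac{f\big(\bigcup_iB_i(\theta_i)\big)}{1+\sum_i\theta_i/(1-\theta_i)} .
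\end{equation}
If all costs are positive, then $\ROB=\OPT$. For binary actions and subadditive rewards, \eqref{eq:solo} equals \eqref{eq:closed}.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:closed}}

Given $\vec\theta$, put $p_i=\theta_i/(1-\theta_i)$ and $Z=1+\sum_ip_i$. The \emph{solo-audit contract} for $\vec\theta$ has two kinds of states.
\begin{itemize}
\item With probability $1/Z$, all agents are invited and the principal keeps the reward.
\item With probability $p_i/Z$, only agent $i$ is invited and he receives the reward.
\end{itemize}
Each agent is told only whether he is invited.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
An uninvited agent is never paid, so it is optimal for him to stay idle. An invited agent $i$ is paid with conditional probability $p_i/(1+p_i)=\theta_i$, and in that event all others are uninvited. His utility from $X$ is thus $\theta_if(X)-c(X)$. So any choice of solo best responses forms a PNE, and $\OPT$ is at least every ratio in \eqref{eq:solo}.

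Conversely, let $\pi$ be the prices for the family of all sets, and let $S$ be a profile of finite price with $\OPT=f(S)/(1+\pi(S))$. Let $a_i$ attain the minimum in \eqref{eq:price} for $S_i$, and set $\theta_i=|a_i|$. By Observation~\ref{obs:price}(a), $\theta_i<1$ and $\theta_i/(1-\theta_i)\le\pi_i(S_i)$.

Write $B_i=B_i(\theta_i)$. We claim that $f(B_i)\ge f(S_i)$. Otherwise the audit condition and the upper bound in \eqref{eq:ordered} give
\[
c(S_i)-c(B_i)\le\sum_Ra_i(R)\big(f(S_i\cup R)-f(B_i\cup R)\big)\le\theta_i\big(f(S_i)-f(B_i)\big).
\]
Then $S_i$ is a solo best response at $\theta_i$ with a larger reward than $B_i$, which is impossible. Now replace $S_i$ by $B_i$, one agent at a time. By the lower bound in \eqref{eq:ordered}, the reward never falls. So the ratio at $\vec\theta$ is at least $\OPT$, which proves \eqref{eq:solo}.

Suppose costs are positive. Take an optimal $\vec\theta$, and use the solo-audit contract for $\theta_i'=\theta_i+\delta$ with small $\delta>0$. In any CCE, uninvited agents are idle almost surely, because any other choice has negative utility. Invited agents then play solo best responses at $\theta_i'$ almost surely. By \eqref{eq:mono} and \eqref{eq:ordered}, the reward when all are invited is at least $f(\bigcup_iB_i(\theta_i))$. Letting $\delta\to0$ gives $\ROB\ge\OPT$.

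Finally, let actions be binary and $f$ subadditive. An agent with $f(i)\le c_i$ either works at no $\theta_i<1$, or has $f(i)=0$ and adds nothing to any team. For any other agent, the least $\theta_i$ at which he works is $c_i/f(i)$, which gives $p_i=c_i/(f(i)-c_i)$.
\end{proof}

\subsection{Tractability and Learning}

\begin{theorem}[Exact Computation]\label{thm:demand}
For binary actions and subadditive rewards, an optimal randomized contract can be computed in polynomial time with value and demand queries.
\end{theorem}

\begin{proof}
We maximize \eqref{eq:closed} by the Newton iteration of \citet{Dinkelbach67}, with the analysis of \citet{Radzik92}. Exclude the agents with $f(i)\le c_i$ by giving them a prohibitive price in every query. Let $p_i=c_i/(f(i)-c_i)$ and $g(S)=1+\sum_{i\in S}p_i$.

Start from $v_0=0$, the ratio of the empty set. In step $k$, let $S^k$ be a demand set at prices $v_kp_i$. Put $g_k=g(S^k)$ and $h_k=f(S^k)-v_kg_k$. Then $h_k=\max_S(f(S)-v_kg(S))\ge0$. If $h_k=0$, then $v_k$ is the optimal ratio and $S^k$ attains it. Otherwise set $v_{k+1}=f(S^k)/g_k=v_k+h_k/g_k$.

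By the optimality of $S^k$,
\[
h_k\ge f(S^{k+1})-v_kg_{k+1}=h_{k+1}+h_kg_{k+1}/g_k .
\]
So $h_{k+1}/h_k+g_{k+1}/g_k\le1$, and hence $h_{k+1}g_{k+1}\le h_kg_k/4$. Each $h_kg_k$ is determined by two sets and is a rational of polynomial bit length. It therefore reaches $0$ after polynomially many steps.
\end{proof}

Now suppose the interaction is repeated, with fixed finite message sets. In each round the principal chooses shares and messages while the agents simultaneously choose strategies. All choices may be random and may depend on the past. An agent has \emph{no regret} if, for every message $m$ and set $T$, his expected gain from switching to $T$ whenever he saw $m$ is at most $o(\tau)$ over the first $\tau$ rounds. As usual, all other choices are held fixed in this comparison.

\begin{corollary}[Value Against Learning Agents]\label{cor:learning}
Let actions be binary, costs positive and rewards subadditive, and let all agents have no regret. No policy earns the principal more than $\OPT+o(1)$ per round in expectation. For every $\varepsilon>0$, independent draws from one solo-audit contract earn at least $\OPT-\varepsilon-o(1)$ per round.
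\end{corollary}

\begin{proof}
For any policy, let $x^\tau(S,w)=\frac1\tau\sum_{t\le\tau}\E[\alpha_w^t\ind{S^t=S}]$ for $w\in\{0,\dots,n\}$. Read a limit point $x$ as the randomized contract that recommends $S$ and gives the reward to $w$ with probability $x(S,w)$. Summing the no-regret conditions over messages shows that no agent gains from always working or from never working. With binary actions, this says that obedience is a CE. So $\sum_Sx(S,0)f(S)\le\OPT$.

Under independent draws from a fixed contract, every limit point of the time-averaged distribution of strategy profiles is a CCE of that contract. The second claim now follows from the proof of Theorem~\ref{thm:closed}.
\end{proof}

\subsection{The Gap to Deterministic Contracts}

The upper bound below combines square-root shares, as in \citet{DEFK23}, with the potential-maximization argument of \citet{Lifting}.

\begin{proposition}[Value of Randomization]\label{prop:gap}
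For subadditive rewards with ordered substitutes, $\OPT\le4(\sqrt n+1)\,\DET$. For every square $n$, there is a binary-action instance with gross-substitutes rewards and $\OPT\ge\frac14\sqrt n\,\DET>0$.
\end{proposition}

\begin{proof}
Let $D=\DET$, let $\vec\theta$ attain \eqref{eq:solo}, and write $B_i=B_i(\theta_i)$ and $P=\sum_ip_i$. Offering $\theta_i$ to agent $i$ alone shows that $(1-\theta_i)f(B_i)\le D$. Hence
\[
f(B_i)\le(1+p_i)D\qquad\text{and}\qquad c(B_i)\le\theta_if(B_i)\le p_iD .
\]

Let $G$ be a group of agents with $\sum_{i\in G}\sqrt{p_i}\le1$, and let $B_G=\bigcup_{i\in G}B_i$. Offer $\alpha_i=\sqrt{p_i}/2$ to each $i\in G$ and nothing to the others. A maximizer $S$ of $f(S)-\sum_ic(S_i)/\alpha_i$ is a PNE, where $0/0=0$ and $c/0=\infty$ for $c>0$. Comparing $S$ with $B_G$ gives $f(S)\ge f(B_G)-2D$. The principal keeps at least half of $f(S)$, so $f(S)\le2D$ and $f(B_G)\le4D$.

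Put each agent with $p_i\le1$ in a group of his own, and merge groups as long as the load $\sum\sqrt{p_i}$ stays at most $1$. At most one final group has load at most $1/2$. So the number of groups is at most $1+2\sum_i\sqrt{p_i}\le1+2\sqrt{nP}\le1+\sqrt n(1+P)$. Each remaining agent has $f(B_i)\le2p_iD$. By subadditivity,
\[
f\Big(\bigcup_iB_i\Big)\le4D\big(1+\sqrt n(1+P)\big)+2PD\le4(\sqrt n+1)(1+P)D .
\]

For the lower bound let $n=K^2$, $f(S)=K+|S|$ for $S\neq\emptyset$, and $c_i=(K+1)/(n+1)$. This $f$ is a concave function of $|S|$, so it is gross substitutes. Every price in \eqref{eq:closed} is $1/n$, so $\OPT\ge n/2$. In a PNE with at least two workers, each needs a share of at least $c_i$, so there are at most $K$ of them. Thus $0<\DET\le2K$.
\end{proof}

\section{Submodular Rewards}

We first determine what can be done without demand queries to $f$.

\begin{theorem}[Value Queries]\label{thm:value}
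Fix $\varepsilon>0$. For submodular rewards with ordered substitutes, a randomized polynomial-time algorithm finds a solo-audit contract and a PNE with expected utility at least $(1-1/e-\varepsilon)\OPT$. It uses value queries and solo best responses, so value queries suffice for binary actions. Approximating $\OPT$ within $1-1/e+\varepsilon$ is NP-hard, even for binary actions and coverage rewards.
\end{theorem}

\begin{proof}
In \eqref{eq:solo} we may take each $\theta_i$ to be $0$ or a breakpoint of $f(B_i(\cdot))$. The optimal prices $p_i$ then have polynomial bit length. Let $\delta>0$ be a small constant, and form the grid of prices $(\delta/n)(1+\delta)^j$, $j\ge0$, up to the resulting bound. For each agent $i$ and grid price $p$, obtain a solo best response $X_{i,p}$ at $\theta=p/(1+p)$. The function $F(E)=f(\bigcup_{(i,p)\in E}X_{i,p})$ is monotone and submodular.

Round each optimal price strictly upward to the grid. This multiplies $1+\sum_ip_i$ by at most $1+\delta$. By \eqref{eq:mono} and \eqref{eq:ordered}, it does not lower the reward. For each of the polynomially many relevant budgets $b$ such that $1+b$ is a power of $1+\delta$, maximize $F$ over sets with at most one pair per agent and total price at most $b$. Monotone submodular maximization under a matroid and a knapsack constraint has a randomized $(1-1/e-\delta)$-approximation \citep{CVZ10}. Each solution defines a solo-audit contract and a PNE, with $\theta_i=0$ for unselected agents. The best of them has expected utility at least $(1-1/e-\delta)(1+\delta)^{-2}\,\OPT$.

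For hardness we use the following result of \citet{EFS24}, which extends \citet{Feige98}. For every small $\delta>0$, given $k$ and a coverage function with values in $[0,1]$ and $f(i)=1/k$ for all $i$, it is NP-hard to distinguish two cases:
\begin{itemize}
\item some set of size $k$ has value $1$;
\item every set of size $\beta k$ with $\beta\le2$ has value at most $1-e^{-\beta}+\delta$.
\end{itemize}
Choose the costs so that every price in \eqref{eq:closed} is $1/((e-2)k)$, up to a negligible rounding error. In the first case $\OPT\ge(e-2)/(e-1)$. In the second case, the tangent at $\beta=1$ gives
\[
1-e^{-\beta}\le\frac{e-2}{e}\Big(1+\frac{\beta}{e-2}\Big),
\]
and the right-hand side is at least $1$ for $\beta\ge2$. So $\OPT\le(e-2)/e+\delta$. The ratio of the two bounds tends to $1-1/e$ as $\delta\to0$.
\end{proof}

Without ordered substitutes, an agent may pass a solo audit with an action that is useless in the team. Finding a background that exposes this action can be hard.

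\begin{proposition}[Unordered Actions]\label{prop:hard}
For every $\varepsilon>0$, it is NP-hard to approximate $\OPT$ within a factor of $n^{1/2-\varepsilon}$, even for weighted coverage rewards and two actions per agent.
\end{proposition}

\begin{proof}
Take a 3SAT formula with $k\ge2$ variables and at most $k$ clauses, and let $K=k^d$ for a large constant $d$. There is an element $z$ of weight $K$, and one element of weight $K$ for each clause. The agents are of two kinds.
\begin{itemize}
\item Each of $K^2$ \emph{workers} has two actions of cost $1/K$. His \emph{real} action covers $z$ and a private element of weight $1$. His \emph{decoy} covers $z$ and all clause elements.
\item Each variable has a \emph{helper}, with one action of cost $5kK/2$ per literal. Both actions cover his private element of weight $4kK$. Each also covers the clauses that its literal satisfies, and a padding element that brings its stand-alone reward to exactly $5kK$.
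\end{itemize}
The elements other than the workers' private ones have total weight at most $8k^2K$. A helper's second action adds at most $kK$, which is less than its cost, so taking both has infinite price. Mass $1/2$ on the empty background is an audit for either literal. By Observation~\ref{obs:price}(b), each literal has price at most $1$.

Suppose the formula is satisfiable, and let $R$ be the literals of a satisfying assignment. Against $R$, a real action adds $K+1$, a decoy adds $K$, and both together add $K+1$. So mass $1/(K(K+1))$ on $R$ is an audit for the real action. By Observation~\ref{obs:price}(b), its price is at most $(1+k)/K^2$. The profile of all real actions gives $\OPT\ge K^2/(k+2)$.

Suppose the formula is unsatisfiable. Let $X$ be a worker's set of finite price that contains his real action, and let $a$ attain the minimum in \eqref{eq:price}. If $X$ also contains the decoy, comparison with the decoy alone gives $|a|\ge1/K$. Otherwise, let $a_0$ be the mass of the backgrounds that contain no worker's action. Each of these has at most one literal per helper, so it leaves some clause uncovered. Comparison with the decoy gives $|a|-Ka_0\ge0$, and comparison with $\emptyset$ gives $|a|+Ka_0\ge1/K$. In both cases $X$ has price at least $|a|\ge1/(2K)$. A profile with $r$ real actions therefore has ratio at most
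\[
\frac{r+8k^2K}{1+r/(2K)}\le8k^2K .
\]
By Theorem~\ref{thm:pricing}, the values of $\OPT$ in the two cases differ by a factor of at least $K/(16k^3)$. Since $n=K^2+k$, this exceeds $n^{1/2-\varepsilon}$ when $d$ is large.
\end{proof}

\section{Supermodular Rewards}

With complementarities, the best audits may use other agents. They can still be computed when the marginals of $f$ are tractable. A \emph{hypergraph reward} has the form $f(S)=\sum_{\emptyset\ne H\subseteq S}w_H$ with all $w_H\ge0$.

\begin{theorem}[Hypergraph Rewards]\label{thm:hyper}
With binary actions, an optimal randomized contract can be computed in polynomial time from value queries to $f$ and demand queries to $f$ and to the marginals $R\mapsto f(i\mid R)$. For hypergraph rewards, value queries suffice, and if costs are positive then $\ROB$ can be computed as well.
\end{theorem}

\begin{proof}
Consider distributions $x$ over pairs $(S,w)$ with $w\in S\cup\{0\}$, and the linear program
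\[
\max\ \sum_Sx(S,0)f(S)\quad\text{s.t.}\quad\sum_{S\ni i}x(S,i)\,f(i\mid S\setminus\{i\})\ge c_i\sum_{S\ni i}\sum_wx(S,w)\quad\text{for all }i .
\]
A feasible $x$ defines a contract that recommends $S$ and gives the reward to $w$. Obedience is a PNE, because an agent told to stay idle is never paid. Conversely, any CE gives a feasible solution of no smaller value: take $x(S',w)=\E[\alpha_w\ind{S=S'}]$ and reassign the shares of idle agents to the principal. So the program has value $\OPT$.

Its dual minimizes $v$ over $v\in\mathbb{R}$ and $\lambda\ge0$, subject to
\[
v\ge f(S)-\sum_{j\in S}\lambda_jc_j
\qquad\text{and}\qquad
v\ge\lambda_i\big(f(i\mid R)-c_i\big)-\sum_{j\in R}\lambda_jc_j
\]
for all $S$, all $i$, and all $R\not\ni i$. At most $n+1$ demand queries separate these constraints. The ellipsoid method then gives an optimal primal solution of polynomial support \citep{GLS88}.

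For a hypergraph reward, both $f$ and $f(i\mid R)=\sum_{H\subseteq R}w_{H\cup\{i\}}$ are supermodular. Each demand query is thus a submodular minimization, which takes polynomial time with value queries \citep{GLS88}. Since marginals are non-decreasing, the reachable agents are found by repeatedly adding any $i$ with $f(i\mid R)>c_i$, where $R$ is the set of all agents added so far. By Theorem~\ref{thm:robust}, $\ROB$ is the value of the program restricted to these agents.
\end{proof}

\appendix
\section{Separation Examples}

The first example illustrates the obstacle for XOS rewards observed by \citet{DEFK25}, and how randomization removes it. The other two show that neither hypothesis behind $\ROB=\OPT$ in Theorem~\ref{thm:closed} can be dropped. All three rewards are XOS, with $f(\emptyset)=0$ and $n\ge3$.

\begin{example}[Deterministic Contracts Are Not Robust]\label{ex:xos}
Let actions be binary, $c_i=1/(2n)$, and $f(S)=\max\{2,|S|\}$ for $S\ne\emptyset$. Shares of $1/(2n)$ make full effort a PNE, so $\DET\ge n/2$. Under any deterministic contract, either some agent is willing to work alone or none is. In the first case that singleton is a PNE, and in the second case $\emptyset$ is. So no deterministic contract guarantees more than $2$. Every price in \eqref{eq:closed} is $1/(4n-1)$, so $\ROB\ge3n/4$.
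\end{example}

\begin{example}[A Free Action]
Add an agent $z$ of cost $0$ to Example~\ref{ex:xos}, and let $f(S)=\max\{2,|S\setminus\{z\}|\}$ for $S\neq\emptyset$. Under every randomized contract, it is a PNE for $z$ always to work and for the others never to work. So $\ROB\le2$, while $\OPT\ge n/2$.
\end{example}

\begin{example}[Unreachable Actions]
Give each agent in Example~\ref{ex:xos} a second action of cost $1/(4n)$. For $S\ne\emptyset$, let $f(S)$ be the larger of $2$ and the number of original actions in $S$. This instance is non-degenerate. Against backgrounds without original actions, the new action alone yields the same reward as any other non-empty set, at a lower cost. Hence no set containing an original action is reachable. By Theorem~\ref{thm:robust}, $\ROB\le2$, while $\OPT\ge n/2$.
\end{example}

\end{document}
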